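\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Dense connected subgroups of Lie groups\footnote{2020 AMS subject classification 22E15, 20G20, 03E75, 54D05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

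\begin{document}
\maketitle

\begin{abstract}
The rotation group $\SO(n)$ has a proper dense connected subgroup if and only if $n\geq 5$. More generally, the existence of such a subgroup is decided for every connected Lie group with no simple quotient of dimension eight. In a centerless simple Lie group of dimension other than three and eight, the subgroup can be chosen free.
\end{abstract}

\section{Introduction}

Let $G$ be a connected Lie group. Yamabe \cite{yamabe} showed that every path connected subgroup of $G$ is a Lie subgroup. Connectedness alone is a much weaker demand. Jones \cite{jones} built a discontinuous additive function whose graph is a dense connected subgroup of the plane, and Dieudonn\'e \cite{dieudonne} built a proper dense connected subfield of $\C$; see \cite{maehara, thomas} for later work on such subgroups. The two constructions depend on commutativity and on the complex field respectively, and they leave open the problem of which Lie groups have a proper dense connected subgroup. I know of no earlier example in a compact semisimple group. For the rotation groups, the answer depends on the dimension.

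\begin{theorem}
\label{rotationtheorem}
Let $n\geq 2$. The group $\SO(n)$ has a proper dense connected subgroup if and only if $n\geq 5$.
\end{theorem}

\noindent The same arguments decide the problem for all connected Lie groups, up to three simple Lie algebras.

\begin{theorem}
\label{maintheorem}
Let $G$ be a connected Lie group whose Lie algebra $\fg$ has no simple quotient of dimension eight. Then $G$ has a proper dense connected subgroup if and only if at least one of the following occurs:
\begin{enumerate}
\item the commutator subgroup $[G,G]$ is not closed;
\item $\fg$ has an abelian quotient of dimension two;
\item $\fg$ has a quotient which is a tangent algebra;
\item $\fg$ has a simple quotient of dimension greater than three.
\end{enumerate}
\end{theorem}

\noindent Here, a \emph{tangent algebra} is the semidirect product of $\mathfrak{so}(3)$ or $\mathfrak{sl}_2(\R)$ with its adjoint module, the module being an abelian ideal. The first of these is the Lie algebra of rigid motions of $\R^3$. Thus, for example, the group of orientation preserving isometries of $\R^n$ has a proper dense connected subgroup exactly when $n=3$ or $n\geq 5$. Theorem~\ref{maintheorem} is obtained by putting together the rigidity result in Theorem~\ref{rigiditytheorem} and the construction in Theorem~\ref{constructiontheorem}.

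The simple Lie algebras of dimension eight are $\mathfrak{su}(3)$, $\mathfrak{su}(2,1)$ and $\mathfrak{sl}_3(\R)$. I have not been able to decide these cases; Example~\ref{failureexample} shows where the method stops. A positive answer to the following question would remove the restriction from Theorem~\ref{maintheorem}.

\begin{question}
Does every connected Lie group with a simple quotient of dimension eight have a proper dense connected subgroup? In particular, does $\mathrm{SU}(3)$?
\end{question}

\noindent The construction follows Jones in adding generators by transfinite recursion, one for each attempt to disconnect the group. A separating set may lie in an algebraic hypersurface, so a new generator can be made algebraically generic over the previous ones only up to one equation, over which there is no control. The main point (Theorem~\ref{codimensiontheorem}) is that outside the types $A_1$ and $A_2$, a single equation cannot force a relation among the generators. All arguments take place in ZFC. Lie groups are real, subgroups are abstract unless specified otherwise, and connectedness of a subgroup refers to the subspace topology. Lie subgroups need not be closed. Background on Lie groups can be found in \cite{hilgertneeb}, and on algebraic groups in \cite{springer}.

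\section{Transverse elements}

This section isolates a property of group elements which excludes the center and survives the adjunction of a generic point of any hypersurface. Throughout, $\bG$ is a simply connected simple algebraic group over $\C$. Fix opposite Borel subgroups $B, B^-$ with the common maximal torus $T$. Write $\alpha_i$, $s_i$ and $\omega_i$ for $i\in I$ for the simple roots, simple reflections and fundamental weights, and $w_0$ for the longest element of the Weyl group. Weights are viewed as characters of both $B$ and $B^-$. Define an involution of $I$ by $-w_0\omega_i=\omega_{i^*}$. It has a single orbit precisely when $\bG$ is of type $A_1$ or $A_2$, that is, of dimension three or eight.

Let $V_i$ be the irreducible module of highest weight $\omega_i$. Let $v_i^+$ and $v_i^-$ be its highest and lowest weight vectors, and let $\xi_i^\pm$ be the linear functional which sends $v_i^\pm$ to $1$ and vanishes on the other weight spaces. Three standard results will be used.

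\begin{fact}
\label{algebraicfact}
\begin{enumerate}
\item \textnormal{\cite{popov}} The coordinate rings of $\bG$ and $\bG\times\bG$ are unique factorization domains, and their units are constant.
\item \textnormal{\cite{springer}} The set $Bw_0B$ is Zariski open. For elements $u,v$ of the Weyl group, the Zariski closure of $B^-uB$ contains $B^-vB$ if and only if $u\leq v$ in the Bruhat order. The latter means that some, or equivalently every, reduced word for $v$ contains a reduced word for $u$ as a subsequence.
\item \textnormal{\cite{humphreys}} The semisimple part of an element of $\bG$ belongs to the Zariski closure of its conjugacy class.
\end{enumerate}
\end{fact}

\begin{definition}
An element of $\bG$ is \emph{transverse} if it has a conjugate in $Bw_0B$. A linear operator is \emph{proximal} if it has exactly one eigenvalue of maximal absolute value, counted with algebraic multiplicity.
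\end{definition}

\noindent The transverse elements form a Zariski open set invariant under conjugation. No central element is transverse, since the center is contained in $B$. Intersections of conjugacy classes with Bruhat cells are studied in detail in \cite{chanluto, ellersgordeev}. Only the following criterion is needed here, and I include a proof.

\begin{proposition}
\label{proximalproposition}
Let $J=\{j,j^*\}$ be a proper subset of $I$. If $c\in\bG$ is proximal on $V_i$ for every $i\in I\setminus J$, then $c$ is transverse.
\end{proposition}

\begin{proof}
By Fact~\ref{algebraicfact}(3), it is enough to consider semisimple $c$. After a conjugation, $c\in T$ and $|\alpha_i(c)|\geq 1$ for all $i\in I$. Then $\omega_i(c)$ is an eigenvalue of maximal absolute value on $V_i$. As $\omega_i-\alpha_i$ is also a weight of $V_i$, proximality implies that $|\alpha_i(c)|>1$ for $i\notin J$.

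Let $U$ be the unipotent radical of the parabolic subgroup generated by $B^-$, $s_j$ and $s_{j^*}$, and let $M$ be its Levi factor containing $T$. The roots of $U$ are the negative roots which involve some $\alpha_i$ with $i\notin J$, so none of them takes the value $1$ at $c$. The map $u\mapsto c^{-1}ucu^{-1}$ from $U$ to $U$ therefore has invertible differential at the identity, and the conjugates $ucu^{-1}$ for $u\in U$ are Zariski dense in $cU$. Since $c\in B$ and $Bw_0B$ is open, it remains to prove that $U$ meets $Bw_0B$. Let $w_J$ be the longest element of the group generated by $s_j$ and $s_{j^*}$.

\begin{claim}
$w_J\leq w_Jw_0$.
\end{claim}

\begin{proof}
Write $v=w_Jw_0$ and fix a reduced word for it. Every $s_i$ occurs in this word. Otherwise $v\omega_i=\omega_i$, and then $\omega_i+\omega_{i^*}=\omega_i-w_J\omega_i$ is a linear combination of $\alpha_j$ and $\alpha_{j^*}$. This is impossible, as $J\neq I$ and in an irreducible root system a nonzero dominant weight has a positive coefficient at every simple root. This proves the claim if $s_j$ and $s_{j^*}$ are equal or commute.

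In the remaining case, the nodes $j,j^*$ are adjacent and exchanged by a diagram automorphism, so $w_J=s_js_{j^*}s_j=s_{j^*}s_js_{j^*}$. One of the elements $s_js_{j^*}$ and $s_{j^*}s_j$ is below $v$. Since $w_0$ commutes with $w_J$, $v$ is its own inverse, so both are below $v$. The reduced word thus contains the two letters in both orders, and so it contains one of the two expressions for $w_J$.
\end{proof}

\noindent Now $B^-=U(B^-\cap M)$, while $w_J$ normalizes $U$ and conjugates $B^-\cap M$ into $B$. Hence $B^-w_JB=w_JUB$. By the claim and Fact~\ref{algebraicfact}(2), the closure of $w_JUB$ contains $w_Jw_0B$, so the closure of $UB$ contains $w_0B$. It follows that $UB$ meets the open set $Bw_0B$, and then so does $U$.
\end{proof}

\begin{definition}
An \emph{admissible word} is an expression
$$w(x)=x^{\eps_1}c_1x^{\eps_2}c_2\cdots x^{\eps_m}c_m$$
in which $m\geq 1$, $\eps_k=\pm1$, $c_k\in\bG$, and $c_k$ is transverse whenever $\eps_k\neq\eps_{k+1}$. Here $\eps_{m+1}=\eps_1$.
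\end{definition}

\noindent To show that such a word is not an identity, one can let $x$ degenerate to an operator of rank one; this idea is familiar from the work of Tits \cite{tits} and Tomanov \cite{tomanov}. The next theorem performs the degeneration inside a prescribed hypersurface. The hypersurface may spoil the argument in one dual pair of fundamental modules, but not in two.

\begin{theorem}
\label{codimensiontheorem}
Suppose that $\bG$ is not of type $A_1$ or $A_2$, and let $w$ be an admissible word. The Zariski closed set $\{x\in\bG\colon w(x)$ is not transverse$\}$ has codimension at least two.
\end{theorem}

\begin{proof}
By Fact~\ref{algebraicfact}(1), every irreducible hypersurface in $\bG$ is the zero set of a nonconstant regular function $\phi$. Given such a function, I must find a point $x$ such that $\phi(x)=0$ and $w(x)$ is transverse.

Fix a cocharacter $\gamma\colon\C^\times\to T$ whose pairing with each simple root is positive. The point will have the form $x=g\gamma(t)h$ with $t$ large. As $t\to\infty$, suitable scalar multiples of the operators $\gamma(t)$ and $\gamma(t)^{-1}$ on $V_i$ converge to the projections $P_i^+=v_i^+\otimes\xi_i^+$ and $P_i^-=v_i^-\otimes\xi_i^-$ respectively. For $g,h\in\bG$, let $A_i(g,h)$ be the operator on $V_i$ obtained from $w$ by substituting $gP_i^+h$ for $x$ and $h^{-1}P_i^-g^{-1}$ for $x^{-1}$. Its rank is at most one. Let $F_i(g,h)$ be its trace; this is a regular function on $\bG\times\bG$.

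\begin{claim}
\label{nonzeroclaim}
No function $F_i$ is identically zero.
\end{claim}

\begin{proof}
The function $F_i$ is a product of $m$ factors, of which the $k$-th is
$$\begin{array}{ll}
\xi_i^+(hc_kgv_i^+) & \mbox{if }(\eps_k,\eps_{k+1})=(1,1),\\[2pt]
\xi_i^-(g^{-1}c_kh^{-1}v_i^-) & \mbox{if }(\eps_k,\eps_{k+1})=(-1,-1),\\[2pt]
\xi_i^-(g^{-1}c_kgv_i^+) & \mbox{if }(\eps_k,\eps_{k+1})=(-1,1),\\[2pt]
\xi_i^+(hc_kh^{-1}v_i^-) & \mbox{if }(\eps_k,\eps_{k+1})=(1,-1).
\end{array}$$
Factors of the first two kinds attain the value $1$. A factor of the third kind is nonzero when $g^{-1}c_kg\in Bw_0B$. A factor of the fourth kind is nonzero when $hc_kh^{-1}$ belongs to $B^-w_0B^-$, which is a conjugate of $Bw_0B$. Such $g$ and $h$ exist as $c_k$ is transverse in these two cases. The claim follows, since $\bG\times\bG$ is irreducible.
\end{proof}

\begin{claim}
\label{coprimeclaim}
If $F_i$ and $F_j$ have a common irreducible factor, then $i\in\{j,j^*\}$.
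\end{claim}

\begin{proof}
Say that a nonzero regular function $p$ has weight $(\mu,\nu)$ if
$$p(gb,b'h)=\mu(b)\nu(b')p(g,h)\quad\mbox{for all }b\in B\mbox{ and }b'\in B^-.$$
Such a function is a highest weight vector of weight $\mu$ for right translations of $g$, and a lowest weight vector of weight $-\nu$ for left translations of $h$. Thus, both $\mu$ and $\nu$ are dominant. If both are zero, then $p$ descends to a product of two flag varieties and is constant.

Let $m_+$ and $m_-$ be the numbers of positive and negative exponents in $w$. By its definition, $F_i$ has weight $(\lambda,\lambda)$ where $\lambda=m_+\omega_i+m_-\omega_{i^*}$. The connected group $B\times B^-$ preserves each component of the zero set of $F_i$, so by Fact~\ref{algebraicfact}(1) every irreducible factor of $F_i$ has a weight. These weights are nonzero pairs of dominant weights, and counted with multiplicity they add up to $(\lambda,\lambda)$. Each of them therefore involves at least one of $\omega_i,\omega_{i^*}$ and no other fundamental weight. The same holds for $j$, and the claim follows.
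\end{proof}

\noindent Now expand $\phi(g\gamma(t)h)$ as a Laurent polynomial in $t$ whose coefficients are regular functions of $(g,h)$. Let $f(g,h)t^N$ be its nonzero term of highest degree.

\begin{claim}
The function $f$ is not constant.
\end{claim}

\begin{proof}
The right translates of $\phi$ span a nontrivial finite-dimensional $\bG$-module. This module has a nonzero dominant weight, whose pairing with $\gamma$ is positive. So, for some $h$, the function $y\mapsto\phi(yh)$ has a nonzero component on which $\gamma(t)$ acts by a positive power of $t$. This shows that $N>0$. It remains to note that $f(g\gamma(s),h)=s^Nf(g,h)$ for all $s\in\C^\times$.
\end{proof}

\noindent Let $p$ be an irreducible factor of $f$. By Claims~\ref{nonzeroclaim} and~\ref{coprimeclaim}, there is a set $J=\{j,j^*\}$ such that $p$ does not divide $\prod_{i\notin J}F_i$. The assumption on the type of $\bG$ guarantees that $J\neq I$. By the Nullstellensatz, there is a point $(g,h)$ such that $f(g,h)=0$ and $F_i(g,h)\neq 0$ for all $i\notin J$.

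The functions $(g',h')\mapsto t^{-N}\phi(g'\gamma(t)h')$ converge to $f$ uniformly on compact sets as $t\to\infty$. Apply the Hurwitz theorem on a small holomorphic disc through $(g,h)$ on which $f$ is not identically zero. It yields numbers $t_n\to\infty$ and points $(g_n,h_n)\to(g,h)$ such that the elements $x_n=g_n\gamma(t_n)h_n$ satisfy $\phi(x_n)=0$. For $i\notin J$, suitable scalar multiples of $w(x_n)$ converge on $V_i$ to $A_i(g,h)$. The limit has rank one and nonzero trace, so it is proximal. By the continuity of eigenvalues, for large $n$ the element $w(x_n)$ is proximal on all the modules $V_i$ with $i\notin J$. It is then transverse by Proposition~\ref{proximalproposition}.
\end{proof}

\noindent Below, the transcendence degree of a point over a field is that of the extension generated by its coordinates.

\begin{corollary}
\label{freecorollary}
Suppose that $\bG$ is not of type $A_1$ or $A_2$. Let $K\subset\C$ be an algebraically closed field over which $\bG$, $B$ and $T$ are defined. Let $\langle y_\alpha\colon\alpha<\kappa\rangle$ be a sequence in $\bG$ such that each $y_\alpha$ has transcendence degree at least $\dim(\bG)-1$ over $K(y_\beta\colon\beta<\alpha)$. Then the value of every nonempty reduced word in the elements $y_\alpha$ is transverse, and in particular not central.
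\end{corollary}

\begin{proof}
Argue by induction on the largest index $\alpha$ occurring in the word. Transversality is invariant under conjugation, so it is enough to consider a cyclically reduced word which begins with $y_\alpha^{\pm1}$. Write it as $w(y_\alpha)$, where the constants $c_k$ are the values of the intervening words in earlier letters. If $\eps_k\neq\eps_{k+1}$, then the intervening word is nonempty, and $c_k$ is transverse by the induction hypothesis. Thus, $w$ is admissible. The closed set of Theorem~\ref{codimensiontheorem} is defined over $K(y_\beta\colon\beta<\alpha)$, so its points have transcendence degree at most $\dim(\bG)-2$ over this field. It follows that $y_\alpha$ is not one of them.
\end{proof}

\begin{example}
\label{failureexample}
Theorem~\ref{codimensiontheorem} is false in both excluded types. In $\SL_2(\C)$, the word $x^2$ is central on the hypersurface $\tr(x)=0$. In $\SL_3(\C)$, let $c$ be the antidiagonal matrix with all three antidiagonal entries equal to $-1$; this is a transverse involution. The element $x^{-1}cxc$ is a product of two involutions, so it is conjugate to its inverse. If its trace is zero, its characteristic polynomial is therefore $X^3-1$. Thus, the admissible word $(x^{-1}cxc)^3$ is trivial on a hypersurface.
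\end{example}

\section{A rigidity theorem}

This section shows that the conditions listed in Theorem~\ref{maintheorem} are necessary.

\begin{definition}
A real Lie algebra is \emph{small} if none of its quotients is abelian of dimension two, a tangent algebra, or simple of dimension greater than three.
\end{definition}

\begin{theorem}
\label{rigiditytheorem}
Let $G$ be a connected Lie group with a small Lie algebra and a closed commutator subgroup. The only dense connected subgroup of $G$ is $G$ itself.
\end{theorem}

\noindent The proof relies on the following classical results.

\begin{fact}
\label{liefact}
\begin{enumerate}
\item \textnormal{\cite{yamabe}} A path connected subgroup of a Lie group is a connected Lie subgroup.
\item \textnormal{\cite{hilgertneeb}} A connected normal Lie subgroup of a simply connected Lie group is closed and simply connected, and the quotient is simply connected.
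\item \textnormal{\cite{freudenthal}} An abstract isomorphism between two groups, each equal to $\SO(3)$ or $\PSL_2(\R)$, is continuous.
\end{enumerate}
\end{fact}

\noindent The groups $\SO(3)$ and $\PSL_2(\R)$ are the centerless connected simple Lie groups of dimension three, and they are simple as abstract groups. Connectedness does most of its work in these two cases.

\begin{proposition}
\label{threeproposition}
If $L$ is $\SO(3)$ or $\PSL_2(\R)$ and $H\subseteq L$ is a dense connected subgroup, then $H=L$.
\end{proposition}

\begin{proof}
It suffices to find a nontrivial one-parameter subgroup in $H$. Indeed, the path component of the identity in $H$ is then a nontrivial Lie subgroup by Fact~\ref{liefact}(1). Its Lie algebra is invariant under $H$, hence by density under $L$, and so it is the whole Lie algebra of $L$.

Suppose first that $L=\SO(3)$. By density and connectedness, the trace attains every value in $(-1,3)$ on $H$. An element of trace $1$ is a quarter turn, so $H$ contains a half turn $r$. Let $p$ be a unit vector on its axis. Let $\tau\in(-1,1)$ be arbitrary and let $a\in H$ have trace $\tau$. The angle of $a$ is obtuse, so the function $h\mapsto\langle hp,ahp\rangle$ attains both signs on $L$. It then attains both signs on $H$, and it vanishes at some $h\in H$. Let $b=h^{-1}ah$. Both $bp$ and $b^{-1}p$ are perpendicular to $p$. The Cayley--Hamilton theorem gives $b^2=\tau b-\tau+b^{-1}$, and so
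$$\langle bp,b^{-1}p\rangle=\langle b^2p,p\rangle=-\tau.$$
The half turns $brb^{-1}$ and $b^{-1}rb$ have axes $bp$ and $b^{-1}p$. Their products in the two orders are the rotations about $p$ by the angles $\pm2\arccos(-\tau)$. As $\tau$ was arbitrary, $H$ contains all rotations about $p$.

Suppose now that $L=\PSL_2(\R)$, acting on the circle $\R\cup\{\infty\}$. An orbit of $H$ is dense and connected, so it omits at most one point. An omitted point would be fixed by $H$ and therefore by $L$. Thus, $H$ is transitive. The square of the trace attains all positive values on $H$, so for every $\lambda>1$, the group $H$ contains a conjugate of the map $z\mapsto\lambda z$. By transitivity, it contains one whose attracting fixed point is $\infty$. Consequently, the stabilizer $H_\infty$ contains affine maps of every positive slope. If $H_\infty$ contains a nontrivial translation, then conjugating it by these maps shows that it contains all translations. Otherwise $H_\infty$ is abelian. Its elements then have a common fixed point in $\R$, and $H_\infty$ is the group of all positive dilations about that point.
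\end{proof}

\begin{definition}
A subgroup $H$ of a connected Lie group $G$ is \emph{full} if it is dense, $H[G,G]=G$, and every continuous homomorphism of $G$ onto a centerless simple Lie group maps $H$ onto that group.
\end{definition}

\begin{proposition}
\label{fullproposition}
A simply connected Lie group with a small Lie algebra has no proper full subgroup.
\end{proposition}

\begin{proof}
Suppose that $H\subset G$ is a counterexample with $\dim(G)$ as small as possible. Smallness and fullness pass to quotients. By Fact~\ref{liefact}(2) and the minimality,
\begin{equation}
\label{minimality}
HN=G\mbox{ for every nontrivial connected normal Lie subgroup }N\subseteq G.
\end{equation}
Write $Z$ for the center of $G$.

\begin{claim}
\label{centerclaim}
$HZ\neq G$, and $Z$ is discrete. Every subgroup of $H$ which is normal in $G$ is contained in $Z$.
\end{claim}

\begin{proof}
If $HZ=G$, then $[G,G]=[H,H]\subseteq H$, and $H=G$ by fullness. Thus $HZ\neq G$, and (\ref{minimality}) shows that the identity component of $Z$ is trivial. Now let $N\subseteq H$ be normal in $G$. The group $[G,N]$ is normal in $G$ and contained in $H$. It is generated by the sets $\{[g,n]\colon g\in G\}$ for $n\in N$, which are path connected and contain the identity. It is therefore a connected Lie subgroup by Fact~\ref{liefact}(1), and by (\ref{minimality}) it must be trivial.
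\end{proof}

\begin{claim}
$G$ is not semisimple.
\end{claim}

\begin{proof}
Otherwise, $G=G_1\times\dots\times G_k$ with three-dimensional simple factors. Let $L_i$ be the quotient of $G_i$ by its center. If $k=1$, fullness gives $HZ=G$, contradicting Claim~\ref{centerclaim}. So $k\geq2$. The group $H\cap G_1$ is normalized by $H$ and by $G_2$, hence by $HG_2=G$, and so it is central. Since $HG_1=G$, for every $y\in G_2\times\dots\times G_k$ there is $a\in G_1$ such that $(a,y)\in H$, and $a$ is unique modulo the center. This defines a homomorphism $\psi\colon G_2\times\dots\times G_k\to L_1$, which is surjective by fullness.

The groups $\psi(G_i)$ are mutually commuting normal subgroups of the nonabelian simple group $L_1$. Thus one of them, say $\psi(G_2)$, is equal to $L_1$ and the others are trivial. Then $\psi$ induces an abstract isomorphism from $L_2$ to $L_1$, and the image of $H$ in $L_1\times L_2$ is its graph. By Fact~\ref{liefact}(3), the graph is a proper closed subgroup. This contradicts the density of $H$.
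\end{proof}

\noindent Choose a nonzero abelian ideal of least dimension in the Lie algebra of $G$, and let $V\subseteq G$ be the corresponding subgroup. It is a vector group by Fact~\ref{liefact}(2). The conjugation action of $G$ on $V$ is irreducible, and it is nontrivial as $Z$ is discrete. Let $C$ be the kernel of the action and let $L=G/C$. The group $H\cap C$ is normalized by $H$ and centralized by $V$, so it is normal in $HV=G$, and Claim~\ref{centerclaim} gives $H\cap C\subseteq Z$. It follows that $C=(H\cap C)V=ZV$, and that $H$ maps onto $L$ with kernel contained in $Z$.

\begin{claim}
$L$ is isomorphic to $\SO(3)$ or $\PSL_2(\R)$.
\end{claim}

\begin{proof}
Suppose that $L_0,L_1$ are nontrivial normal subgroups of $L$, possibly equal, which centralize each other. Let $H_i$ be the preimage of $L_i$ in $H$, and let $N_i$ be the closure of $H_i$ in $G$. The density of $H$ makes each $N_i$ normal in $G$. Since $[H_0,H_1]\subseteq Z$, also $[N_0,N_1]\subseteq Z$. Pick elements $h_i\in H_i$ acting nontrivially on $V$. The group $N_0$ contains the nonzero subspace $[h_0,V]$ and all its conjugates, so $V\subseteq N_0$. But then the nonzero subspace $[h_1,V]$ is contained in the discrete group $Z$, a contradiction.

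Thus, $L$ has no nontrivial abelian normal subgroup, so it is semisimple and centerless, and it has only one simple factor. Its dimension is three by the smallness assumption.
\end{proof}

\noindent By the Levi decomposition, $G$ is locally isomorphic to the centerless group $V\rtimes L$, and $G/Z$ can be identified with this group. The image $H'$ of $H$ in $V\rtimes L$ is dense and projects isomorphically onto $L$.

Write $L=A_0A_1A_0$, where $A_0,A_1$ are one-parameter groups of semisimple elements; use Euler angles for $\SO(3)$ and the Cartan decomposition for $\PSL_2(\R)$. Choose $a_i\in A_i$ of infinite order. Its centralizer in $L$ is one-dimensional. So is its fixed space in $V$, because the irreducible real representations of $L$ are absolutely irreducible and have zero as a weight of multiplicity one. Hence the centralizer $C_i\subseteq V\rtimes L$ of the element of $H'$ above $a_i$ has dimension at most two. The preimage of $A_i$ in $H'$ is abelian, so it is contained in $C_i$. In conclusion, $H'\subseteq C_0C_1C_0$. The latter set is semialgebraic of dimension at most six, and so is its closure. The density of $H'$ now forces $\dim(V)\leq3$. Thus $V$ is the adjoint module and the Lie algebra of $G$ is a tangent algebra, contradicting its smallness.
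\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigiditytheorem}]
Let $H\subseteq G$ be a dense connected subgroup. The quotient $G/[G,G]$ is a point, a line or a circle, so $H$ maps onto it. By Proposition~\ref{threeproposition}, $H$ maps onto every centerless simple quotient of $G$. Thus, $H$ is full. Its preimage in the universal cover is full as well: the kernel of the covering is central, so every homomorphism of the cover onto a centerless group factors through $G$. Proposition~\ref{fullproposition} now gives $H=G$.
\end{proof}

\section{A transfinite construction}

It remains to produce the subgroups. They are built in centerless groups, with enough local connectivity to pull them back to other groups. Let $S$ be $\SO(3)$ or the identity component of $\SO(2,1)$, viewed as a group of $3\times3$ matrices with Lie algebra $\fs$. The \emph{tangent group} $\fs\rtimes S$ has the multiplication $(v,g)(v',g')=(v+gv'g^{-1},gg')$. The two tangent groups are the centerless connected groups of the two tangent algebras.

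\begin{theorem}
\label{constructiontheorem}
\begin{enumerate}
\item Let $L$ be a centerless connected Lie group whose Lie algebra is simple of dimension other than three and eight. There is a free subgroup $H\subset L$ whose intersection with every nonempty connected open set is nonempty and connected.
\item Each tangent group $\fs\rtimes S$ has a proper dense subgroup whose intersection with $\fs\times U$ is connected for every connected open set $U\subseteq S$.
\end{enumerate}
\end{theorem}

\noindent The subgroup in (1) is connected and locally connected. Being free, it contains no nontrivial one-parameter subgroup. In particular it is proper, and by Fact~\ref{liefact}(1) it contains no arc.

\subsection{Preliminaries}

Two topological observations reduce connectedness to a local matter.

\begin{proposition}
\label{localproposition}
Let $H$ be a dense subset of a connected space $X$. If $X$ is covered by open sets whose intersections with $H$ are connected, then $H$ is connected.
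\end{proposition}

\begin{proof}
Let $H=H_0\cup H_1$ be a partition into relatively open sets. Let $X_i$ be the union of those sets in the cover whose intersection with $H$ is contained in $H_i$. The open sets $X_0,X_1$ cover $X$. Their intersection misses $H$, so it is empty. Therefore one of them is empty, and so is the corresponding $H_i$.
\end{proof}

\begin{corollary}
\label{liftcorollary}
Let $\pi\colon G\to Q$ be a continuous surjective homomorphism of connected Lie groups and let $H\subseteq Q$ be a dense subgroup. Suppose that $Q$ is covered by contractible open sets whose intersections with $H$ are connected. Then $\pi^{-1}H$ is dense and connected.
\end{corollary}

\begin{proof}
The map $\pi$ is a fiber bundle. In particular it is open, so $\pi^{-1}H$ is dense. The bundle is trivial over each set $U$ in the cover. Thus, every component of $\pi^{-1}U$ is an open set of the form $U\times N$ with $N$ connected, and it meets $\pi^{-1}H$ in the connected set $(H\cap U)\times N$. Apply Proposition~\ref{localproposition}.
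\end{proof}

\noindent Let $L$ be a closed group of invertible real matrices, of dimension $d$. Call a nonempty open set $U\subseteq L$ a \emph{box} if some $d$ of the matrix entries map it homeomorphically onto a convex open subset of $\R^d$. By the inverse function theorem, the boxes form a basis of the topology.

\begin{proposition}
\label{genericproposition}
Let $U\subseteq L$ be a box and let $K\subset\C$ be a field of cardinality less than $2^{\aleph_0}$.
\begin{enumerate}
\item $U$ contains a point of transcendence degree at least $d$ over $K$.
\item If $U_0,U_1\subseteq U$ are disjoint nonempty open sets, then $U\setminus(U_0\cup U_1)$ contains a point of transcendence degree at least $d-1$ over $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $U$ with a convex open subset of $\R^d$. The algebraic closure of a field of cardinality less than $2^{\aleph_0}$ contains no interval. Choosing the coordinates one at a time, one finds in every nonempty open subset of $\R^d$ a point whose coordinates are algebraically independent over $K$. This proves (1).

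For (2), pick rational points $p_i\in U_i$, and a surjective linear map $\rho\colon\R^d\to\R^{d-1}$ with rational coefficients such that $\rho(p_0)=\rho(p_1)$. Let $y$ be a vector with coordinates algebraically independent over $K$, so short that $p_i+y\in U_i$ for both $i$. The segment from $p_0+y$ to $p_1+y$ is connected, so it contains a point $x\in U\setminus(U_0\cup U_1)$. The $d-1$ coordinates of $\rho(x)=\rho(p_0)+\rho(y)$ are algebraically independent over $K$, and they belong to $K(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{constructiontheorem}}

For (1), let $\fl$ be the Lie algebra of $L$ and let $d$ be its dimension. Fix a basis of $\fl$ and identify $L$ with the closed group of real matrices given by the adjoint representation. There are two cases.

\begin{itemize}
\item[(a)] The algebra $\fl\otimes\C$ is simple. Let $\bG$ be the simply connected complex group with this Lie algebra. It has complex dimension $d$, so it is not of type $A_1$ or $A_2$. Its adjoint representation $\mathrm{Ad}$ has the finite center of $\bG$ as its kernel, and its image contains $L$.
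\item[(b)] The algebra $\fl$ is a complex simple Lie algebra, of complex dimension $e=d/2$. In this case, let the real basis consist of a complex basis and its multiple by $\sqrt{-1}$. Then $L$ is also a connected algebraic group of complex $e\times e$ matrices. The real entries of its elements are, up to sign, the real and imaginary parts of the complex entries.
\end{itemize}

\noindent Let $K\subset\C$ be a countable algebraically closed field, closed under complex conjugation, over which $\bG,B,T,\mathrm{Ad}$ are defined in case (a), and over which the complex group $L$ is defined in case (b).

Enumerate as $\langle(U^\alpha,U_0^\alpha,U_1^\alpha)\colon\alpha<2^{\aleph_0}\rangle$ all triples consisting of a box and two disjoint nonempty open subsets of it. Choose points $x_\alpha\in L$ by recursion. At stage $\alpha$, let $K_\alpha\subset\C$ be the algebraic closure of the field generated by $K$ and the real entries of the matrices $x_\beta$ for $\beta<\alpha$. Its cardinality is less than $2^{\aleph_0}$. Use Proposition~\ref{genericproposition}(2) to find a point
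$$x_\alpha\in U^\alpha\setminus(U_0^\alpha\cup U_1^\alpha)$$
whose real entries have transcendence degree at least $d-1$ over $K_\alpha$. Let $H$ be the group generated by these points.

\begin{claim}
The points $x_\alpha$ generate $H$ freely.
\end{claim}

\begin{proof}
In case (a), choose $y_\alpha\in\bG$ with $\mathrm{Ad}(y_\alpha)=x_\alpha$. Since $\mathrm{Ad}$ is defined over $K$ and has finite fibers, $K(y_\alpha)$ is an algebraic extension of $K(x_\alpha)$. The sequence of the points $y_\alpha$ thus satisfies the assumptions of Corollary~\ref{freecorollary}. No nonempty reduced word in these points is central, so no nonempty reduced word in the points $x_\alpha$ is trivial.

In case (b), note that $K_\alpha$ is closed under complex conjugation. If the complex entries of $x_\alpha$ had transcendence degree at most $e-1$ over $K_\alpha$, so would their conjugates, and the real entries would have transcendence degree at most $2e-2=d-2$. Therefore, the complex entries have transcendence degree $e$. It follows that a $k$-tuple of the points $x_\alpha$ with distinct indices belongs to no proper complex subvariety of $L^k$ defined over $K$. A nonempty reduced word in $k$ letters is trivial only on such a subvariety, because $L$ contains a copy of $\SL_2(\C)$ or $\PSL_2(\C)$ and with it a free group of rank $k$.
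\end{proof}

\begin{claim}
The intersection of $H$ with any nonempty connected open set is nonempty and connected.
\end{claim}

\begin{proof}
The group $H$ meets every box, so it is dense. Let $U$ be a box, and suppose that $H\cap U$ is partitioned into two nonempty relatively open sets $H\cap U_0$ and $H\cap U_1$, where $U_0,U_1\subseteq U$ are open. By density, $U_0$ and $U_1$ are disjoint. The triple $(U,U_0,U_1)$ appears at some stage $\alpha$, and then $x_\alpha$ is a point of $H\cap U$ in neither piece of the partition. This contradiction shows that $H\cap U$ is connected. The general case follows from Proposition~\ref{localproposition}.
\end{proof}

\noindent This proves (1). The proof of (2) combines the argument of Jones \cite{jones} with the discontinuous homomorphisms which Borel and Tits \cite{boreltits} obtain from derivations. Let $\partial\colon\R\to\R$ be a derivation, applied to matrices entrywise, and let $\delta(g)=\partial(g)g^{-1}$ for $g\in S$. The elements of $S$ satisfy $g^{\mathsf T}Eg=E$ for a fixed diagonal matrix $E$ with entries $\pm1$. Applying $\partial$ to this equation gives $\delta(g)^{\mathsf T}E+E\delta(g)=0$, which says that $\delta(g)\in\fs$. The Leibniz rule gives $\delta(gg')=\delta(g)+g\delta(g')g^{-1}$. Thus,
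$$H_\partial=\{(\delta(g),g)\colon g\in S\}$$
is a proper subgroup of $\fs\rtimes S$.

\begin{claim}
\label{derivationclaim}
There is a derivation $\partial$ such that $H_\partial$ meets every closed subset of $\fs\times S$ whose projection to $S$ has nonempty interior.
\end{claim}

\begin{proof}
Enumerate these closed sets in order type $2^{\aleph_0}$. Build an increasing chain of real-valued derivations on subfields of $\R$, starting with the zero derivation on $\mathbb{Q}$, adjoining finitely many elements at each step, and taking unions at limit stages. Suppose that $\partial$ has been defined on a field $F$, and $C$ is the next closed set. The cardinality of $F$ is less than $2^{\aleph_0}$, so Proposition~\ref{genericproposition}(1) yields a point $(v,g)\in C$ such that $g$ has transcendence degree three over $F$. In characteristic zero, a derivation can be prescribed freely on a transcendence basis, and it extends uniquely to algebraic extensions. The real-valued extensions of $\partial$ to $F(g)$ therefore form a real affine space of dimension three. The map $\partial'\mapsto\partial'(g)g^{-1}$ from this space to $\fs$ is affine and injective, so it is surjective. Choose the extension which it maps to $v$. After the recursion is complete, extend the derivation to all of $\R$.
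\end{proof}

\noindent Let $\partial$ be as in the claim. Then $H_\partial$ is dense. Let $U\subseteq S$ be a connected open set, and suppose that $H_\partial\cap(\fs\times U)$ is disconnected. By density, it is covered by two disjoint nonempty open sets $O_0,O_1\subseteq\fs\times U$. Their projections to $S$ are open and cover $U$, so the intersection of the projections contains a closed set $D$ with nonempty interior. Since $\fs$ is connected, the closed set $(\fs\times D)\setminus(O_0\cup O_1)$ projects onto $D$. This set misses $H_\partial$, contradicting Claim~\ref{derivationclaim}. The proof of Theorem~\ref{constructiontheorem} is complete.

\medskip

The theorems of the introduction now follow. Let $G$ be as in Theorem~\ref{maintheorem}. If all four conditions fail, then $G$ has no proper dense connected subgroup by Theorem~\ref{rigiditytheorem}.

If (3) or (4) holds, the adjoint action on the quotient algebra maps $G$ onto a tangent group, or onto a centerless simple group of dimension other than three and eight. The preimage of the subgroup from Theorem~\ref{constructiontheorem} is proper, and it is dense and connected by Corollary~\ref{liftcorollary}.

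If (2) holds, the universal cover of $G$ maps onto $\R^2$. By \cite{jones}, there is a discontinuous additive function on $\R$ with connected graph. This graph is a dense subgroup of $\R^2$ of uncountable index. Its preimage in the universal cover has uncountable index, and it is dense and connected by Corollary~\ref{liftcorollary}. The image of this subgroup in $G$ is dense and connected, and it is proper because the kernel of the covering is countable.

If (1) holds and (2) fails, then $[G,G]$ is a nonclosed connected Lie subgroup of codimension one, so it is itself proper and dense. This proves Theorem~\ref{maintheorem}.

For Theorem~\ref{rotationtheorem}, observe that the commutator subgroup of $\SO(n)$ is always closed. The algebras $\mathfrak{so}(2)$, $\mathfrak{so}(3)$ and $\mathfrak{so}(4)=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$ are small, while for $n\geq5$ the algebra $\mathfrak{so}(n)$ is simple of dimension at least ten.

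\end{document}
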